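\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\wh}[1]{{\widehat{#1}}}
\newcommand{\bmo}{{B\!M\!O}}
\newcommand{\rbmo}{{R\!B\!M\!O}}
\newcommand{\hbm}{{H^{1,\infty}_{atb}(\mu)}}
\newcommand{\hbp}{{H^{1,p}_{atb}(\mu)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Interpolation for non doubling measures]
{A short proof of Tolsa's interpolation theorem for non doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mu$ be a Radon measure on $\R^d$ with polynomial growth, not necessarily
doubling. Tolsa proved that a linear operator which maps his atomic space $H^1$
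into $L^1(\mu)$, and $L^\infty(\mu)$ into $\rbmo(\mu)$, is bounded on $L^p(\mu)$
for $1<p<\infty$. We give a proof which consists of one covering argument for
bounded functions and the summation of geometric series. It needs no maximal
operator, no John-Nirenberg inequality, no duality theorem and no other
interpolation theorem. The John-Nirenberg inequality and the duality between
$H^1$ and $\rbmo(\mu)$ are then derived from the same covering argument.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the endpoint theory of singular integrals for a non
zero Radon measure $\mu$ on $\R^d$ about which we only assume that
\begin{equation}\label{growth}
\mu(B(x,r))\leq C_0\,r^n,\qquad x\in\R^d,\ r>0,
\end{equation}
for some fixed $0<n\leq d$. For these measures Tolsa \cite{To} found substitutes
for $\bmo$ and $H^1$, called $\rbmo(\mu)$ and $\hbm$. His study of them
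culminates in an interpolation theorem \cite[Theorem 7.2]{To}: a linear operator
with bounds $\hbm\to L^1(\mu)$ and $L^\infty(\mu)\to\rbmo(\mu)$ is bounded on
$L^p(\mu)$ for $1<p<\infty$. This is the result from which he derives the $T(1)$
theorem for the Cauchy transform, and our aim is to prove it in a simpler way.

The original proof has two branches. In the first, a Calder\'on-Zygmund
decomposition of a function of $L^p(\mu)$ gives a bad part in an auxiliary space
$\hbp$. One must then know that $\hbp=\hbm$. This is proved together with the
duality $\hbm^*=\rbmo(\mu)$, which rests on the John-Nirenberg inequality. In the
second branch, a sharp maximal operator $M^\sharp$ is introduced, and a good
$\lambda$ inequality shows that it controls $L^p$ norms. The branches are joined
by applying the Marcinkiewicz theorem to $M^\sharp T$.

The theory was later carried over to metric spaces by Hyt\"onen \cite{Hy},
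Hyt\"onen, Yang and Yang \cite{HYY}, and Bui and Duong \cite{BD}. Stronger
interpolation statements are due to Hu, Lian and Wu \cite{HLW} and to Lin and
Yang \cite{LY}. The proofs in \cite{BD} and \cite{LY} keep both branches.
Conde-Alonso and Parcet \cite{CP} found another approach to interpolation with
$\rbmo(\mu)$. They embed it in a martingale $\bmo$ space, using a refinement of
the David-Mattila lattice, and appeal to interpolation theorems for martingales.

We dispense with both branches. Using only the Calder\'on-Zygmund decomposition
of {\em bounded} functions, we write a test function as a uniformly convergent
series
$$f=\sum_{j\in\Z}f_j,\qquad \|f_j\|_{L^\infty(\mu)}\leq C\,2^j,\qquad
\|f_j\|_\hbm\leq C\int_{|f|>2^j}|f|\,d\mu$$
(with a small change if $\mu$ is finite). We do this to {\em both} functions in
$\int Tf\,g\,d\mu$. Each term $\int Tf_j\,g_k\,d\mu$ can be estimated with either
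of the two hypotheses on $T$, and the smaller of the two bounds is summable.

Several ingredients are borrowed. Lemma \ref{flat} is a version, for bounded
functions, of \cite[Lemma 7.3]{To}. The stopping cubes, and the idea of moving
their mass to the less crowded half of a doubling cube, are Tolsa's. We choose
these halves all at once, which removes an induction and a weak $*$ limit.
Decomposing a function at all heights is a classical device; see Coifman and
Weiss \cite{CW}, and Rivi\`ere and Sagher \cite{RS} for interpolation between the
classical $H^1$ and $L^\infty$. The final summation is of the kind familiar from
the $J$-method of real interpolation \cite[Chapter 3]{BL}. What seems to be new
is the observation that these few tools give the whole theorem. Our argument uses
linearity, and does not give the extension to sublinear operators of \cite{LY}.

The proof is contained in Sections \ref{secdef} and \ref{secint}, and starts from
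the definitions. The last two sections are not needed for it. They show that the
other two structural theorems of \cite{To}, the John-Nirenberg inequality and the
duality theorem, follow from the same series with no further stopping time.

\section{The spaces $\rbmo(\mu)$ and $\hbm$}\label{secdef}

\subsection{Definitions}

We use the definitions of \cite{To}. Functions may be real or complex, and
$\|\cdot\|_p$ is the norm of $L^p(\mu)$. Cubes are closed, parallel to the axes
and centered in $\supp(\mu)$. The side length of $Q$ is $l(Q)$, and $m_Qu$ is the
$\mu$-mean of $u$ on $Q$. A number $\beta>2^d$ is fixed (it is called $\beta_d$
in \cite{To}), and $Q$ is {\em doubling} if $\mu(2Q)\leq\beta\mu(Q)$. The first
doubling cube among $Q,2Q,4Q,\dots$ is denoted by $\wt Q$. Constants $C$ depend
only on $d$, $n$, $C_0$ and $\beta$. For $Q\subset R$, put
$$K_{Q,R}=1+\sum_{k=1}^{N_{Q,R}}\frac{\mu(2^kQ)}{l(2^kQ)^n},$$
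where $N_{Q,R}$ is the least $k\geq0$ with $l(2^kQ)\geq l(R)$. When the total
mass $\|\mu\|$ is finite, $\R^d$ also counts as a doubling cube, with
$K_{\R^d,\R^d}=1$ and $N_{Q,\R^d}=\infty$ for $Q\neq\R^d$.

A function $u$, integrable on cubes, belongs to $\rbmo(\mu)$ if for some $B$
\begin{align}
\int_Q|u-m_{\wt Q}u|\,d\mu&\leq B\,\mu(2Q)&&\text{for all cubes $Q$,}\label{d1}\\
|m_Qu-m_Ru|&\leq B\,K_{Q,R}&&\text{for all doubling cubes $Q\subset R$.}\label{d2}
\end{align}
The least such $B$ is $\|u\|_*$.

Let $1<p\leq\infty$, with conjugate exponent $p'$. A {\em $p$-atomic block} in a
cube $R$ is a function $b=\sum_j\lambda_ja_j$ with $\int b\,d\mu=0$, where $a_j$
vanishes outside a cube $Q_j\subset R$,
$$\|a_j\|_p\leq\mu(2Q_j)^{-1/p'}K_{Q_j,R}^{-1},$$
and the cost $\sum_j|\lambda_j|$ is finite. The space $\hbp$ consists of the sums
of series of such blocks with finite total cost, and its norm is the infimum of
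the total costs. We abbreviate $H^1=\hbm$. All these series converge in
$L^1(\mu)$, and the norms are countably subadditive by their definition.

\subsection{Doubling cubes}\label{secdb}

We take for granted two theorems of measure theory (see \cite[Chapter I]{Gu} and
\cite[2.8, 2.9]{Fe}). The first is Besicovitch's covering theorem: if each point
of a bounded set is the center of a given cube, and the side lengths are bounded,
then countably many of these cubes cover the set with overlap at most $C$. The
second is the differentiation theorem: if $\nu$ is a Radon measure then, for
$\mu$-a.e.\ $x$, the ratio $\nu(Q)/\mu(Q)$ has a finite limit as the cubes $Q$
centered at $x$ shrink to $x$, and the limit is $|h(x)|$ if $d\nu=|h|\,d\mu$.

It follows that {\em $\mu$-a.e.\ $x$ is the center of arbitrarily small doubling
cubes whose side is a power of $2$}. Indeed, at a point where this fails, the
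cube of side $2^{-k}$ has measure $O(\beta^{-k})=o(2^{-kd})$, so that the limit
above is infinite when $\nu$ is Lebesgue measure.

Large doubling cubes are conveniently found by maximizing. For $Q\neq\R^d$, the
sequence $\beta^{-k}\mu(2^kQ)$, $k\geq0$, tends to $0$ by \eqref{growth}. Let
$\wh Q$ be the first cube $2^kQ$ at which it attains its maximum. Then
\begin{equation}\label{hat}
\mu(2^j\wh Q)\leq\beta^j\mu(\wh Q)\qquad
\text{for all $j\in\Z$ such that $2^j\wh Q\supset Q$.}
\end{equation}
Taking $j=1$ we see that $\wh Q$ is doubling. Taking $j\leq0$ we get
\begin{equation}\label{khat}
K_{Q,\wh Q}\leq1+\frac{\mu(\wh Q)}{l(\wh Q)^n}\sum_{j\leq0}(\beta/2^n)^j\leq C.
\end{equation}
For $Q=\R^d$ we let $\wh Q=Q$. Throughout the paper we write $u_Q=m_{\wh Q}u$.

\subsection{Simple blocks}

By a {\em simple block} we mean a function $b=a_1+a_2$ with $\int b\,d\mu=0$,
where $a_j$ is bounded and vanishes outside a cube $Q_j$, and $Q_2=\wh{Q_1}$. We
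set
$$[b]=\|a_1\|_\infty\,\mu(2Q_1)+\|a_2\|_\infty\,\mu(2Q_2).$$

\begin{lemma}\label{simple}
If $b$ is a simple block and $u\in\rbmo(\mu)$, then
$$\|b\|_{H^1}\leq C\,[b],\qquad\Bigl|\int u\,b\,d\mu\Bigr|\leq C\,[b]\,\|u\|_*.$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{khat}. For any cube $Q$ we have
$\wt Q\subset\wh Q$ and $K_{\wt Q,\wh Q}\leq K_{Q,\wh Q}\leq C$. So \eqref{d1}
and \eqref{d2} give
\begin{equation}\label{osc}
\int_{Q'}|u-u_Q|\,d\mu\leq C\,\mu(2Q')\,\|u\|_*\qquad
\text{for $Q'=Q$ and $Q'=\wh Q$.}
\end{equation}
Since $\int u\,b\,d\mu=\int(u-u_{Q_1})(a_1+a_2)\,d\mu$, the second bound follows.
\end{proof}

\section{The interpolation theorem}\label{secint}

Let $\DD_0\subset H^1$ be the space of bounded functions which have integral zero
and vanish outside some cube. Put $\DD=\DD_0$ if $\|\mu\|=\infty$, and
$\DD=L^\infty(\mu)$ if $\|\mu\|<\infty$. The compactly supported functions of
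$\DD$ are dense in $L^p(\mu)$ for $1<p<\infty$. We only need the endpoint
estimates on $\DD$.

\begin{theorem}\label{main}
Let $T:\DD\to L^1(\mu)$ be a linear operator such that
$$\|Tf\|_1\leq A\,\|f\|_{H^1}\quad(f\in\DD_0),\qquad
\|Tf\|_*\leq A\,\|f\|_\infty\quad(f\in\DD).$$
If $\|\mu\|<\infty$, take $A$ so large that also $\|T1\|_1\leq A\,\|\mu\|$. Then,
for $1<p<\infty$ and all compactly supported $f\in\DD$,
$$\|Tf\|_p\leq C\,(p+p')\,A\,\|f\|_p.$$
In particular, every linear operator which is bounded from $\hbm$ to $L^1(\mu)$
and from $L^\infty(\mu)$ to $\rbmo(\mu)$ extends, from these functions, to a
bounded operator on $L^p(\mu)$.
\end{theorem}

The condition on $T1$ is no restriction, because $\rbmo(\mu)\subset L^1(\mu)$
when $\mu$ is finite. The operators $Tf=c\int f\,d\mu$ show that $T1$ has to
enter the bound.

The geometric part of the proof is the next lemma. It lowers the height of a
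function by a factor $4$, without increasing its mass, at a cost proportional to
that mass. We fix $\delta=1/(32\beta^3)$.

\begin{lemma}\label{flat}
Let $h$ have compact support, $|h|\leq\lambda$ and
$\|h\|_1<\delta\lambda\|\mu\|$. Then $h=\sum_ib_i+r$, where the $b_i$ are simple
blocks, $r$ has compact support, and
$$\sum_i|b_i|\leq2\lambda,\qquad\sum_i\,[b_i]\leq C\,\|h\|_1,\qquad
|r|\leq\lambda/4,\qquad\|r\|_1\leq\|h\|_1.$$
\end{lemma}

\begin{proof}
We may assume that $\lambda=1$, that $\|h\|_1>0$, and that $h$ vanishes outside a
compact set $F\subset\supp(\mu)$. We consider only cubes centered in $F$ whose
side is a power of $2$, and call such a cube {\em heavy} if
$$\int_Q|h|\,d\mu>\delta\,\mu(2Q).$$
Since $\|h\|_1<\delta\|\mu\|$, there is an integer $s$ such that
$\delta\mu(Q)>\|h\|_1$ whenever $l(Q)\geq2^s$. So heavy cubes have side less than
$2^s$. A doubling cube with $m_Q|h|>1/8$ is heavy. Hence, by Section \ref{secdb},
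almost every $x$ with $|h(x)|>1/8$ is the center of a largest heavy cube. From
these largest cubes we extract a Besicovitch covering $\{Q_i\}$. Then
$|h|\leq1/8$ a.e.\ outside $\Omega=\bigcup_iQ_i$, and
\begin{equation}\label{pack}
\sum_i\mu(2Q_i)\leq C\,\|h\|_1.
\end{equation}
Let $h_i$ be the restriction of $h$ to $Q_i\setminus\bigcup_{j<i}Q_j$, and let
$R_i=\wh{Q_i}$.

We now move the mass of $h_i$ to a suitable subset of $R_i$. Put
$$\alpha_i=\frac{\|h_i\|_1}{\mu(R_i)},\qquad
G_i=\sum_{j:\,l(R_j)\leq l(R_i)}\alpha_j\chi_{R_j},\qquad
E_i=\{x\in R_i:G_i(x)\leq1/16\}.$$
The cubes $R_j$ in this sum which meet $R_i$ lie in $4R_i$, and $4R_i$ is not
heavy. Thus, by \eqref{hat},
$$\int_{R_i}G_i\,d\mu\leq\int_{4R_i}|h|\,d\mu\leq\delta\,\mu(8R_i)
\leq\mu(R_i)/32,$$
and so $\mu(E_i)\geq\mu(R_i)/2$. Moreover,
$$\sum_i\alpha_i\chi_{E_i}\leq1/16.$$
Indeed, given finitely many indices $i$ with $x\in E_i$, choose among them one,
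$i_0$, for which $l(R_{i_0})$ is largest. The sum of the corresponding $\alpha_i$
is at most $G_{i_0}(x)\leq1/16$.

Let $\vphi_i$ be the multiple of $\chi_{E_i}$ which has the same integral as
$h_i$. Then $|\vphi_i|\leq2\alpha_i\chi_{E_i}$, so $\sum_i|\vphi_i|\leq1/8$, and
$\|\vphi_i\|_1\leq\|h_i\|_1$. We set
$$b_i=h_i-\vphi_i,\qquad r=h\,\chi_{\R^d\setminus\Omega}+\sum_i\vphi_i.$$
Each $b_i$ is a simple block with $[b_i]\leq\mu(2Q_i)+2\beta\|h_i\|_1$. In view
of \eqref{pack}, the four estimates of the lemma hold.

Finally, if $l(R_i)=2^{s+j}$ with $j>0$, then \eqref{hat} and \eqref{growth} give
$$\|h\|_1/\delta<\mu(2^{-j}R_i)\leq\beta^{-j}\mu(R_i)\leq C\,2^{sn}(2^n/\beta)^j.$$
So the sides of the $R_i$ are bounded, and $r$ has compact support.
\end{proof}

We apply this lemma at every height. Let us write
$$I_k(f)=\int_{|f|>2^k}|f|\,d\mu,\qquad k\in\Z.$$
Summing a geometric series under the integral sign, we get, for $1<p<\infty$,
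\begin{equation}\label{geo}
\sum_{k\in\Z}2^{(p-1)k}I_k(f)\leq\frac{\|f\|_p^p}{1-2^{1-p}}\leq2p'\,\|f\|_p^p.
\end{equation}

\begin{lemma}\label{series}
Let $f$ be bounded with compact support. There are compactly supported functions
$f_k$, $k\in\Z$, equal to zero for large $k$, such that
$$\|f_k\|_\infty\leq2^{k+3},\qquad
\Bigl\|f-\sum_{j\geq k}f_j\Bigr\|_\infty\leq2^{k+1},$$
and for each $k$ one of the following holds:
\begin{itemize}
\item[a)] $f_k=\sum_ib_i$, where the $b_i$ are simple blocks, $\sum_i|b_i|$ is
bounded and $\sum_i[b_i]\leq C\,I_k(f)$.
\item[b)] $\mu$ is finite and $\|\mu\|\,\|f_k\|_\infty\leq C\,I_k(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
By descending induction we construct compactly supported $f_k$ and $r_k$ with
$$f\,\chi_{\{|f|>2^k\}}=\sum_{j\geq k}f_j+r_k,\qquad|r_k|\leq2^k,\qquad
\|r_k\|_1\leq I_k(f).$$
When $2^k\geq\|f\|_\infty$ we take $f_k=r_k=0$. Given $r_{k+1}$, let
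$$h=r_{k+1}+f\,\chi_{\{2^k<|f|\leq2^{k+1}\}},\qquad\lambda=2^{k+2}.$$
Then $|h|\leq\lambda$ and $\|h\|_1\leq I_k(f)$. If
$\|h\|_1<\delta\lambda\|\mu\|$, Lemma \ref{flat} gives $h=f_k+r_k$ with $f_k$ as
in a). Otherwise we take $f_k=h$ and $r_k=0$, and b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $A=1$. Let $f\in\DD$ and $g\in L^\infty(\mu)$ have compact support,
with $\|f\|_p=\|g\|_{p'}=1$. It is enough to show that
$|\int Tf\,g\,d\mu|\leq C(p+p')$. Write $f=\sum_jf_j$ and $g=\sum_kg_k$ as in
Lemma \ref{series}, and notice that $f_j\in\DD$. We claim that
\begin{align}
\|Tf_j\|_1&\leq C\,I_j(f),\label{e1}\\
\Bigl|\int Tv\,g_k\,d\mu\Bigr|&\leq C\,\|v\|_\infty\,I_k(g)\qquad
\text{for all $v\in\DD$.}\label{e2}
\end{align}
For terms of type a), these follow from the two hypotheses on $T$ and the two
bounds of Lemma \ref{simple}. (In \eqref{e2} we may integrate block by block,
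since $Tv\in L^1(\mu)$ and $\sum_i|b_i|$ is bounded.) Terms of type b) occur only
if $\mu$ is finite. In that case
$\|v-m_{\R^d}v\|_{H^1}\leq2\|\mu\|\,\|v\|_\infty$, so that
$\|Tv\|_1\leq3\|\mu\|\,\|v\|_\infty$ for all $v\in\DD$, and both claims follow
again.

The series for $f$ and $g$ converge in $L^\infty(\mu)$. Using first that
$Tf\in L^1(\mu)$, and then \eqref{e2}, we obtain
$$\int Tf\,g\,d\mu=\sum_k\int Tf\,g_k\,d\mu=\sum_k\sum_j\int Tf_j\,g_k\,d\mu.$$
By \eqref{e1} and \eqref{e2},
$$\Bigl|\int Tf_j\,g_k\,d\mu\Bigr|\leq C\min\bigl(2^kI_j(f),\,2^jI_k(g)\bigr).$$
We use the first bound when $k\leq(p-1)j$. For the remaining pairs we have
$j<(p'-1)k$, and we use the second. By \eqref{geo},
$$\Bigl|\int Tf\,g\,d\mu\Bigr|\leq
C\sum_j2^{(p-1)j}I_j(f)+C\sum_k2^{(p'-1)k}I_k(g)\leq C\,(p'+p),$$
which proves the theorem.
\end{proof}

\section{The John-Nirenberg inequality}

In this section we deduce \cite[Theorem 3.1]{To} from Lemma \ref{series}. A
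number $\rho>1$ is fixed, and constants may now depend on it.

\begin{theorem}\label{JN}
There is $c>0$ such that, for every non constant $u\in\rbmo(\mu)$, every cube $Q$
and every $\lambda>0$,
$$\mu\{x\in Q:|u(x)-u_Q|>\lambda\}\leq
e\,\mu(\rho Q)\exp\bigl(-c\,\lambda/\|u\|_*\bigr).$$
\end{theorem}

\begin{rem}
In \cite{To}, the $u_Q$ may be replaced by any numbers $c_Q$ which satisfy
$\int_Q|u-c_Q|\,d\mu\leq C\mu(2Q)\|u\|_*$ and $|c_Q-c_R|\leq CK_{Q,R}\|u\|_*$ for
$Q\subset R$. This only changes the constants, since
$|c_Q-u_Q|\leq|c_Q-c_{\wh Q}|+m_{\wh Q}|u-c_{\wh Q}|\leq C\|u\|_*$.
\end{rem}

We first have to compare cubes which are not concentric. This is routine, and we
do it as in \cite[Section 2]{To}. Each term of the sum defining $K_{Q,R}$ is at
most $C$, and so $K_{Q,R}\leq C\,l(R)/l(Q)$ if $R\neq\R^d$. Also, for
$Q\subset R\subset S$,
\begin{equation}\label{kk}
K_{Q,R}\leq K_{Q,S},\qquad K_{R,S}\leq C\,K_{Q,S},\qquad
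K_{Q,S}\leq C\,(K_{Q,R}+K_{R,S}).
\end{equation}
This is trivial if $R=\R^d$. Otherwise one compares the sums term by term, using
that $2^kR\subset2^{N+k+1}Q$ and $2^{N+k}Q\subset2^{k+2}R$ for $N=N_{Q,R}$ and
$k\geq0$.

We denote
$$e_Q=\frac{\chi_{\wh Q}}{\mu(\wh Q)},\qquad
\pi_Qa=a-\Bigl(\int a\,d\mu\Bigr)e_Q,$$
so that $\int u\,\pi_Qa\,d\mu=\int(u-u_Q)\,a\,d\mu$.

\begin{lemma}\label{routine}
Let $Q\subset R$ be cubes, let $a$ be bounded and vanish outside $Q$, and let
$u\in\rbmo(\mu)$ and $f\in\DD_0$. Then
\begin{align}
\|e_Q-e_R\|_{H^1}&\leq C\,K_{Q,R},\label{ee}\\
\|\pi_Ra\|_{H^1}&\leq C\,K_{Q,R}\,\mu(2Q)\,\|a\|_\infty,\label{pi}\\
\Bigl|\int u\,f\,d\mu\Bigr|&\leq C\,\|u\|_*\,\|f\|_{H^1}.\label{pair}
\end{align}
\end{lemma}

\begin{proof}
Let $P$ be the larger of $\wh Q$ and $\wh R$, and let $S=\wh{3P}$, which contains
both. By \eqref{khat} and \eqref{kk},
$$K_{\wh Q,S}+K_{\wh R,S}\leq C\,K_{Q,S}\leq C\,K_{Q,P}\leq C\,K_{Q,R}.$$
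As $\wh Q$, $\wh R$ and $S$ are doubling, this gives \eqref{ee}, and also
$|u_Q-u_R|\leq CK_{Q,R}\|u\|_*$. Since $\pi_Qa$ is a simple block with
$[\pi_Qa]\leq C\mu(2Q)\|a\|_\infty$, \eqref{pi} follows from \eqref{ee}. By
\eqref{osc} we also get
$$\int_Q|u-u_R|\,d\mu\leq C\,K_{Q,R}\,\mu(2Q)\,\|u\|_*.$$
We finish with the usual truncation. Let $\tau$ be the nearest point projection
of the scalars onto $\{|z|\leq t\}$. It is $1$-Lipschitz, so the last inequality
holds with $|\tau(u)-\tau(u_R)|$ as the integrand. Hence, for an $\infty$-atomic
block $b=\sum_j\lambda_ja_j$ in any cube $R$,
$$\Bigl|\int\tau(u)\,b\,d\mu\Bigr|=\Bigl|\int(\tau(u)-\tau(u_R))\,b\,d\mu\Bigr|
\leq C\,\|u\|_*\sum_j|\lambda_j|.$$
Since $\tau(u)$ is bounded, we may sum over the blocks of any decomposition of
$f$. Letting $t\to\infty$, we get \eqref{pair} by dominated convergence.
\end{proof}

The main step is to localize Lemma \ref{series} by means of a cut-off function.

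\begin{lemma}\label{local}
If $1<p<\infty$ and $a\in L^p(\mu)$ vanishes outside a cube $Q$, then
$$\|\pi_Qa\|_{H^1}\leq C\,p'\,\mu(\rho Q)^{1/p'}\,\|a\|_p.$$
\end{lemma}

\begin{proof}
We may assume $\rho\leq2$. By countable subadditivity we may also assume that $a$
is bounded with compact support, and we normalize $\|a\|_p^p=\mu(\rho Q)$.

Suppose that $Q\neq\R^d$, and put $\ell=l(Q)$, $R=10Q$ and $\sigma=(1+\rho)/2$.
Take $\psi$ with $\chi_Q\leq\psi\leq\chi_{\sigma Q}$ and Lipschitz constant at
most $C/\ell$. The operator $\Lambda v=\pi_R(\psi v)$ is bounded on $L^1(\mu)$.
We claim that, for bounded functions $v$ and simple blocks $b$,
\begin{equation}\label{cut}
\|\Lambda v\|_{H^1}\leq C\,\mu(\rho Q)\,\|v\|_\infty,\qquad
\|\Lambda b\|_{H^1}\leq C\,[b].
\end{equation}
If $Q=\R^d$ we take $R=Q$ and $\psi=1$ instead, and \eqref{cut} is clear.

For the first bound, cover $\sigma Q\cap\supp(\mu)$ by at most $C$ cubes of side
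$(\rho-1)\ell/4$ centered in this set. Their doubles lie in $\rho Q$. Split
$\psi v$ among these cubes and apply \eqref{pi}.

For the second, let $b=a_1+a_2$, with cubes $Q_1\subset Q_2$. We may assume that
$Q_2$ meets $2Q$. If $l(Q_2)\leq4\ell$, then $Q_2\subset R$ and, denoting by $z$
the center of $Q_2$,
$$\Lambda b=\psi(z)\,b+\sum_{j=1}^2\pi_R\bigl((\psi-\psi(z))\,a_j\bigr).$$
Here $|\psi-\psi(z)|\leq C\,l(Q_2)/\ell$ on $Q_2$, while
$K_{Q_j,R}\leq CK_{Q_2,R}\leq C\,\ell/l(Q_2)$. So \eqref{pi} gives the bound. If
$l(Q_2)>4\ell$, we estimate $\Lambda a_j$ separately for each $Q_j$ which meets
$2Q$. When $l(Q_j)>4\ell$ we have $\rho Q\subset2Q_j$, and we use the first bound
in \eqref{cut}. Otherwise $j=1$ and $Q_1\subset R\subset4Q_2$. Then
$K_{Q_1,R}\leq K_{Q_1,4Q_2}\leq C$, and we use \eqref{pi}. This proves
\eqref{cut}.

Now Lemma \ref{series} gives $a=\sum_{k\geq0}f_k+r$, a finite sum, with
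$|r|\leq2$. By \eqref{cut}, $\|\Lambda f_k\|_{H^1}\leq C\,I_k(a)$ in both cases a)
and b). Since $\Lambda a=\pi_Ra$, \eqref{geo} yields
$$\|\pi_Ra\|_{H^1}\leq C\sum_{k\geq0}I_k(a)+C\,\mu(\rho Q)\leq C\,p'\,\mu(\rho Q).$$
Finally, $\|\pi_Qa-\pi_Ra\|_{H^1}\leq C\|a\|_1\leq C\mu(\rho Q)$ by \eqref{ee}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JN}]
Let $\|u\|_*=1$ and $1<q<\infty$. For bounded $a$ vanishing outside $Q$,
\eqref{pair} and Lemma \ref{local} give
$$\Bigl|\int(u-u_Q)\,a\,d\mu\Bigr|=\Bigl|\int u\,\pi_Qa\,d\mu\Bigr|
\leq C_1\,q\,\mu(\rho Q)^{1/q}\,\|a\|_{q'},$$
with $C_1$ independent of $q$. Hence
$\int_Q|u-u_Q|^q\,d\mu\leq(C_1q)^q\mu(\rho Q)$. Take $q=\lambda/(eC_1)$. If
$q>1$, Chebyshev's inequality bounds the measure in the theorem by
$e^{-q}\mu(\rho Q)$. If $q\leq1$, that measure is trivially at most
$e^{1-q}\mu(\rho Q)$.
\end{proof}

\section{Duality and the spaces $\hbp$}

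The last result is \cite[Theorem 5.5]{To}. Thanks to Lemma \ref{local}, which we
use with $\rho=2$, the equality of the atomic spaces no longer depends on
duality.

\begin{theorem}
For $1<p<\infty$, $\hbp=\hbm$ with equivalent norms. For $u\in\rbmo(\mu)$, the
functional $L_u(f)=\int u\,f\,d\mu$ on $\DD_0$ has a unique bounded extension to
$\hbm$, and $u\mapsto L_u$ is an isomorphism of $\rbmo(\mu)$, modulo constants,
onto $\hbm^*$.
\end{theorem}

\begin{proof}
Every $\infty$-atomic block is a $p$-atomic block with the same cost. Conversely,
let $b=\sum_j\lambda_ja_j$ be a $p$-atomic block in $R$, with $1<p\leq\infty$.
Then $b=\pi_Rb=\sum_j\lambda_j\pi_Ra_j$. By \eqref{ee} and Lemma \ref{local} (or
\eqref{pi}, if $p=\infty$),
$$\|\pi_Ra_j\|_{H^1}\leq\|\pi_{Q_j}a_j\|_{H^1}+C\,K_{Q_j,R}\,\|a_j\|_1\leq C\,p'.$$
This proves the first assertion. The case $p=\infty$ shows that $\DD_0$ is dense
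in $H^1$. So, by \eqref{pair}, $L_u$ extends uniquely to $H^1$, with
$\|L_u\|\leq C\|u\|_*$. Clearly $L_u=0$ only if $u$ is constant.

Now let $L\in(H^1)^*$ have norm $1$, and fix a cube $Q_0$. By Lemma \ref{local}
and \eqref{ee}, the functional $a\mapsto L(\pi_{Q_0}a)$ is bounded on
$L^2(\mu|_Q)$ for every cube $Q\supset Q_0$. It is therefore given by a function
$u$ which is square integrable on every cube. In particular,
$L(f)=\int u\,f\,d\mu$ for $f\in\DD_0$. It remains to show that $\|u\|_*\leq C$.

Given cubes $Q\subset R$, choose $a$ with $|a|\leq\chi_Q$ and
$(u-u_R)\,a=|u-u_R|\,\chi_Q$. By \eqref{pi},
\begin{equation}\label{test}
\int_Q|u-u_R|\,d\mu=L(\pi_Ra)\leq C\,K_{Q,R}\,\mu(2Q).
\end{equation}
If $R$ is doubling, the case $Q=R$ gives $|m_Ru-u_R|\leq C$, and so \eqref{test}
holds with $m_Ru$ in place of $u_R$ in its left hand side. Taking $Q$ doubling we
get \eqref{d2}. Taking $R=\wt Q$ we get \eqref{d1}, because
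$K_{Q,\wt Q}\leq K_{Q,\wh Q}\leq C$.
\end{proof}

\end{document}
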